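\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools,bbm}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{url,hyperref}
\usepackage{indentfirst}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}
\hypersetup{colorlinks, linkcolor={red}, citecolor={blue}, urlcolor={black}}
\allowdisplaybreaks

\newcommand\floor[1]{\left\lfloor#1\right\rfloor}
\newcommand\Pb{\mathbb{P}}
\newcommand\R{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Extremal distributions of records and maxima of\\exchangeable sign-invariant random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a walk $S_1,\ldots,S_n$ with exchangeable and sign-invariant steps $X_1,\ldots,X_n$. I\v{l}kovi\v{c} and Yan proved that, among such walks with no zero step, the simple random walk has the largest probability of staying non-negative and the smallest probability of staying positive. We show that these bounds are the two extreme cases of a stochastic ordering. Replacing every step by its sign stochastically decreases the number of positive partial sums, and also the number of records in any interval of time.

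We also extend the bound for staying non-negative to every integer barrier. If $|X_i|\geq1$ for all $i$, then for every integer $m\geq0$,
\[\Pb(S_1,\ldots,S_n\geq-m)\leq\frac1{2^n}\times\left(\text{the sum of the $m+1$ largest binomial coefficients }\binom nj\right).\]
The same bound holds for the probability that the maximum of the walk lies in any given closed interval of length $m$. The simple random walk attains all of these bounds.
\end{abstract}

\section{Introduction}\label{sec:intro}
Given a random vector $(X_1,\ldots,X_n)$ in $\R^n$, consider the walk with positions $S_0=0$ and $S_k=X_1+\cdots+X_k$ for $k\in[n]$. We use the following terms.
\begin{itemize}
    \item The vector is \textit{exchangeable} if permuting its coordinates preserves its distribution.
    \item It is \textit{sign-invariant} if negating any set of its coordinates preserves its distribution.
    \item It is \textit{sum-distinct} if the $2^n$ sums $\sum_{i\in I}X_i$ with $I\subset[n]$ are almost surely all different.
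\end{itemize}
The probabilities $\Pb(S_1,\ldots,S_n\geq0)$ and $\Pb(S_1,\ldots,S_n>0)$ are called the \textit{weak} and \textit{strong persistence probabilities}. They are governed in one direction by the following theorem. It goes back to Sparre Andersen~\cite{A2}, and appears in this form in the work of Balister, Donderwinkel, Groenland, Johnston, and Scott~\cite{BDGJS}, and of Berger and B\'ethencourt~\cite{BB}.
\begin{theorem}[\cite{A2,BDGJS,BB}]\label{thm:andersen}
If $(X_1,\ldots,X_n)$ is exchangeable and sign-invariant, then
\[\Pb(S_1,\ldots,S_n>0)\leq\frac1{4^n}\binom{2n}n\leq\Pb(S_1,\ldots,S_n\geq0),\]
with equality throughout in the sum-distinct case.
\end{theorem}

I\v{l}kovi\v{c} and Yan~\cite{IY} recently found the optimal bounds in the other direction, the first of which had been conjectured in~\cite{BDGJS}. Both are attained by the \textit{simple random walk}, whose steps are independent and uniform on $\{-1,1\}$.
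\begin{theorem}[{\cite[Theorem 1.4]{IY}}]\label{thm:IY}
If $(X_1,\ldots,X_n)$ is exchangeable and sign-invariant, and takes values in $(\R\setminus\{0\})^n$, then
\[\Pb(S_1,\ldots,S_n\geq0)\leq\frac1{2^n}\binom n{\floor{n/2}}\quad\text{ and }\quad\Pb(S_1,\ldots,S_n>0)\geq\frac1{2^n}\binom{n-1}{\floor{(n-1)/2}}.\]
\end{theorem}

Each persistence probability is a single value of the distribution of a classical statistic of the walk. The relevant statistics are the following.
\begin{itemize}
    \item $M_k=\max\{S_0,\ldots,S_k\}$ is the maximum up to time $k$.
    \item $N_n$ is the number of $j\in[n]$ with $S_j>0$.
    \item A time $j\geq1$ is a \textit{record} if $S_j>M_{j-1}$, and $R_{k,n}$ is the number of records in $\{k+1,\ldots,n\}$.
\end{itemize}
By negating the steps, the weak persistence probability equals $\Pb(M_n=0)=\Pb(N_n=0)=\Pb(R_{0,n}=0)$. The strong one is $\Pb(N_n=n)$, which equals $\Pb(R_{n-1,n}=1)$ by reversing the steps. For independent steps with a symmetric continuous law, $N_n$ follows Sparre Andersen's discrete arcsine law~\cite[Section XII.8]{F}, and Majumdar and Ziff~\cite{MZ} showed that the distribution of the number of records is universal too. Universality fails once ties can occur, as studied for lattice walks by Mounaix, Majumdar, and Schehr~\cite{MMS}.

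We show that the simple random walk is extremal for the entire distributions of these statistics. Below, a star marks a quantity computed from the steps $X_1^*,\ldots,X_n^*$. Our first main result needs no assumption beyond the two symmetries.
\begin{theorem}\label{thm:records}
Let $(X_1,\ldots,X_n)$ be exchangeable and sign-invariant in $\R^n$, and put $X_i^*=\sgn(X_i)$. Then, for all integers $0\leq k<n$ and $m\geq0$,
\[\Pb(R_{k,n}>m)\geq\Pb(R^*_{k,n}>m)\quad\text{ and }\quad\Pb(N_n>k)\geq\Pb(N_n^*>k).\]
\end{theorem}
If no step is zero, then the starred walk is the simple random walk, and the two bounds in Theorem~\ref{thm:IY} are the cases $k=0$ and $k=n-1$ of the inequality for $N_n$. In~\cite{IY} they are proved by unrelated methods, the second one using the Bohnenblust--Spitzer identity, Sperner theory, and Lagrange--Good inversion. I\v{l}kovi\v{c} and Yan ask whether it has an easier proof. Our argument provides one, and handles all values of $k$ together.

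Theorem~\ref{thm:records} does not extend from intervals to arbitrary sets of times. For a random signed permutation of $(1,1,2)$, there is a record at time 1 or 3 with probability $7/12$, against $5/8$ for the simple random walk.

Our second main result moves the barrier away from zero. This requires a unit of length, so we compare with the walk that retains only the signs of the steps of size at least 1.
\begin{theorem}\label{thm:barrier}
Let $(X_1,\ldots,X_n)$ be exchangeable and sign-invariant in $\R^n$, and put $X_i^*=\sgn(X_i)\mathbbm{1}(|X_i|\geq1)$. Let $\xi$ be uniform on $[0,1]$ and independent of the steps. Then, for every $y\in\R$,
\[\Pb(M_n\leq y+\xi)\leq\Pb(M_n^*\leq y+\xi).\]
In particular, $\Pb(S_1,\ldots,S_n\geq-m)\leq\Pb(S_1^*,\ldots,S_n^*\geq-m)$ for every integer $m\geq0$.
\end{theorem}
After conditioning on the step sizes and rescaling, the case $m=0$ is the first bound in Theorem~\ref{thm:IY}. At non-integer barriers $\xi$ cannot be omitted, since a random signed permutation of $(1,1,3/2)$ has $\Pb(M_3\leq1/2)=5/12$, while $\Pb(M_3^*\leq1/2)=3/8$.

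We draw three consequences. The first gives the optimal bounds for the distribution function of $N_n$ at every point. Its lower bound follows from the classical arcsine law, and is included for comparison. For $k\in\{0,n-1\}$, the equality cases were found in~\cite{IY}.
\begin{corollary}\label{cor:arcsine}
Let $(X_1,\ldots,X_n)$ be exchangeable and sign-invariant in $(\R\setminus\{0\})^n$, and let $0\leq k<n$. Then,
\[\frac1{4^n}\sum_{j=0}^k\binom{2j}j\binom{2n-2j}{n-j}\leq\Pb(N_n\leq k)\leq\frac1{2^n}\sum_{j=0}^k\binom{j-1}{\floor{(j-1)/2}}\binom{n-j}{\floor{(n-j)/2}},\]
where $\binom{j-1}{\floor{(j-1)/2}}$ is read as $1$ for $j=0$. The lower bound is attained in the sum-distinct case. The upper bound is attained if and only if, almost surely, one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
    \item $|X_1|=\cdots=|X_n|$.
    \item $n$ is odd, $k\in\{0,n-1\}$, and $(|X_1|,\ldots,|X_n|)$ is a permutation of a multiple of $(1,\ldots,1,2)$.
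\end{enumerate}
\end{corollary}

For integers $\ell,m\geq0$, let $\beta_m(\ell)$ be $2^{-\ell}$ times the sum of the $m+1$ largest binomial coefficients $\binom\ell j$, so that $\beta_m(\ell)=1$ if $m\geq\ell$. Erd\H{o}s's solution~\cite{E} of the Littlewood--Offord problem shows that if all steps have size at least 1, then $S_n$ lies in any given half-open interval of length $2m+2$ with probability at most $\beta_m(n)$. Further sharp comparisons of $S_n$ with the simple random walk appear in~\cite{DJS}. We obtain a counterpart of Erd\H{o}s's theorem for the maximum.
\begin{corollary}\label{cor:LO}
Let $(X_1,\ldots,X_n)$ be exchangeable and sign-invariant in $\R^n$, and let $L$ be the number of $i\in[n]$ with $|X_i|\geq1$. Then, for every integer $m\geq0$,
\[\sup_{y\in\R}\Pb(y\leq M_n\leq y+m)=\Pb(S_1,\ldots,S_n\geq-m)\leq\mathbb{E}\,\beta_m(L).\]
Equality holds whenever all steps lie in $\{-1,0,1\}$, so the bound is optimal for every distribution of $L$.
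\end{corollary}

The last consequence combines the two main results.
\begin{corollary}\label{cor:increments}
Let $(X_1,\ldots,X_n)$ be exchangeable and sign-invariant with $|X_i|\geq1$ for all $i$, and put $X_i^*=\sgn(X_i)$. Then, for all integers $0\leq k<n$ and $m\geq0$,
\[\Pb(M_n-M_k>m)\geq\Pb(M_n^*-M_k^*>m+1).\]
If $k=0$, or $m=0$, or the steps are integers, then $m+1$ can be replaced by $m$, which is optimal.
\end{corollary}
We expect that $m+1$ can always be replaced by $m$, but we have not been able to prove this.

The paper proceeds as follows. Section~\ref{sec:prelim} sets up generating functions for the walk and collects the classical identities that we need. Theorem~\ref{thm:records} is proved in Section~\ref{sec:records}, and Theorem~\ref{thm:barrier} in Section~\ref{sec:barrier}. These two sections are independent of each other. The corollaries are deduced in Section~\ref{sec:cor}.

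\section{Preliminary results}\label{sec:prelim}
We start with the reduction to fixed step sizes used in~\cite{BDGJS,BB,IY}. Take a uniform permutation $\sigma$ of $[n]$ and a uniform $\varepsilon\in\{-1,1\}^n$, independent of each other and of the steps. Then $(\varepsilon_i|X_{\sigma(i)}|)_{i\in[n]}$ has the same distribution as $(X_i)_{i\in[n]}$. By conditioning on $|X_1|,\ldots,|X_n|$, we may therefore assume from now on that
\[X_i=\varepsilon_ix_{\sigma(i)}\quad\text{ for some fixed }x_1,\ldots,x_n\geq0.\]
The starred walk arises in the same way from sizes $x_1^*,\ldots,x_n^*\in\{0,1\}$.

The steps are not independent, but we can recover the benefits of independence by treating all subsets of the step sizes at once. A convenient way to do this is to work in the ring
\[\cA=\R[t_1,\ldots,t_n]/(t_1^2,\ldots,t_n^2).\]
For $r\in\cA$, let $r^{(d)}$ be its homogeneous part of degree $d$. Call $r$ \textit{small} if $r^{(0)}=0$. Any product of $n+1$ small elements vanishes, so $1/(1-r)=1+r+\cdots+r^n$ for small $r$. Inequalities in $\cA$, and in polynomial rings over $\cA$, are always meant coefficient by coefficient. They are preserved under multiplication by non-negative elements.

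A \textit{path} of length $\ell\geq0$ is a sequence of distinct indices $i_1,\ldots,i_\ell\in[n]$ together with signs $\varepsilon_1,\ldots,\varepsilon_\ell$. Its steps are $\varepsilon_jx_{i_j}$, its positions are again denoted by $S_0=0,S_1,\ldots,S_\ell$, and its \textit{weight} is $2^{-\ell}t_{i_1}\cdots t_{i_\ell}$. The weight of a set of paths is the sum of the weights of its members, and the coefficient of $t_1\cdots t_n$ in it is $n!$ times the probability that the walk belongs to the set.

The product of the weights of two paths is zero if they share an index, and is the weight of their concatenation otherwise. Hence, unique decompositions of paths translate into products in $\cA$. For example, with $s=t_1+\cdots+t_n$, the set of all paths has weight $1/(1-s)$. We need the following weights.
\begin{itemize}
    \item $q$ is the weight of the \textit{non-positive} paths, those with $S_0,\ldots,S_\ell\leq0$, and $z$ is the weight of the non-positive paths with $S_\ell=0$. Both include the empty path.
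    \item A \textit{ladder path} is one with $S_0,\ldots,S_{\ell-1}\leq0<S_\ell$. Let $H(u)$ be the weight of the ladder paths with $S_\ell=u$, and let $f=\sum_{u>0}H(u)$.
    \item $U(y)$ is the weight of the paths with $S_\ell=y$ that are empty or end with a record, and $p=\sum_yU(y)$.
    \item Among the non-empty paths with $S_1,\ldots,S_{\ell-1}<0$, those with $S_\ell=0$ have weight $g$, and those with $S_\ell>0$ have weight $c$.
\end{itemize}
All of these are non-negative, and $H(u)$, $f$, $g$, and $c$ are small.

The next lemma consists of standard identities of fluctuation theory, written in $\cA$. Part~(c) is the Wiener--Hopf factorization (see~\cite[Chapter XII]{F}). The decomposition in part~(a) was used for persistence by Dembo, Ding, and Gao~\cite{DDG}, and in the exchangeable setting in~\cite{BB}.
\begin{lemma}\label{lemma:WH}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
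    \item $p=1/(1-f)$ and $pq=1/(1-s)$.
    \item $z=1/(1-g)$, $f=cz$, $q=zp$, and $(1-s)z=(1-f)^2$.
    \item For every even function $\chi:\R\to\cA$,
    \[z\Big(\chi(0)-\sum_{i=1}^nt_i\chi(x_i)\Big)=\chi(0)-2\sum_uH(u)\chi(u)+\sum_{u,v}H(u)H(v)\chi(u-v).\]
\end{enumerate}
\end{lemma}
\begin{proof}
Cutting a path at each of its records splits it into a sequence of ladder paths followed by a non-positive path. This gives (a).

A path counted by $z$ splits at its returns to 0 into paths counted by $g$, so $z=1/(1-g)$. Cutting a ladder path at its last visit to 0 gives $f=zc$. Now cut a non-positive path ending at $-y$ at its last visit to 0. The second piece is negative at all positive times. Reversing the order of its steps and negating them is a weight-preserving bijection onto the paths counted by $U(y)$. Thus, the non-positive paths ending at $-y$ have weight $zU(y)$. Summing over $y$ gives $q=zp$, and then $(1-s)z=1/p^2=(1-f)^2$ by (a).

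For (c), we use convolution of finitely supported functions $\R\to\cA$. Let $\delta_y$ be the indicator function of $\{y\}$, let $\mu=\sum_i\frac{t_i}2(\delta_{x_i}+\delta_{-x_i})$, and write $\check H(y)=H(-y)$ and $\check U(y)=U(-y)$. Adding one step to a non-positive path produces either a non-empty non-positive path or a ladder path. Therefore,
\[z\check U*\mu=(z\check U-\delta_0)+H,\quad\text{ that is, }\quad z\check U*(\delta_0-\mu)=\delta_0-H.\]
Cutting at records shows that $\check U*(\delta_0-\check H)=\delta_0$. Hence, $z(\delta_0-\mu)=(\delta_0-H)*(\delta_0-\check H)$. Multiplying by $\chi$ and summing over $\R$ gives (c).
\end{proof}

Finally, we quote the equivalence principle of Sparre Andersen.
\begin{lemma}[{\cite{A1}, \cite[Section XII.8]{F}}]\label{lemma:equivalence}
If $(X_1,\ldots,X_n)$ is exchangeable, then $N_n$ has the same distribution as the smallest $j\in\{0,\ldots,n\}$ with $S_j=M_n$. In particular, $\Pb(N_n>k)=\Pb(R_{k,n}>0)$ for $0\leq k<n$.
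\end{lemma}

\section{Proof of Theorem~\ref{thm:records}}\label{sec:records}
Throughout this section, $x_i^*=\mathbbm{1}(x_i>0)$. Let $\hat s=\sum_{i:x_i^*=1}t_i$. The starred walk cannot jump from a negative to a positive position, so
\[c^*=\hat s/2=c^{(1)}.\]
The plan is as follows. In Section~\ref{sec:window}, we find a generating function $T$ for the probability of seeing a record in an interval of time. It turns out that $T$ depends on the step sizes only through $c$. In Section~\ref{sec:interpolate}, we pass from $c^*$ to $c$ by switching on $c^{(2)},c^{(3)},\ldots$ one at a time. The intermediate stages need not come from any walk, but in this order they retain enough positivity. In Section~\ref{sec:monotone}, we show that $T$ increases along the way.

\subsection{Records in an interval}\label{sec:window}
Let $a,b$ be two further variables. For $r\in\cA$, define
\[r_a=\sum_{d\geq0}a^dr^{(d)},\qquad r_b=\sum_{d\geq0}b^dr^{(d)},\qquad\nabla r=\frac{r_a-r_b}{a-b}=\sum_{d\geq1}(a^{d-1}+a^{d-2}b+\cdots+b^{d-1})r^{(d)}.\]
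The maps $r\mapsto r_a$ and $r\mapsto r_b$ are ring homomorphisms from $\cA$ to $\cA[a,b]$, and $\nabla r\geq0$ whenever $r\geq0$. Set
\begin{equation}\label{eq:T}
T=\frac{b\,p_a\nabla f}{1-bs}.
\end{equation}
Since $p_a(f_a-f_b)=p_a(1-f_b)-1$ and $q=(1-f)/(1-s)$, we also have
\begin{equation}\label{eq:T2}
(a-b)T=b\left(p_aq_b-\frac1{1-bs}\right).
\end{equation}

\begin{lemma}\label{lemma:window}
For $0\leq k<n$ and $m\geq0$, the coefficient of $a^kb^{n-k}t_1\cdots t_n$ in $Tf_b^m$ is $n!\,\Pb(R_{k,n}>m)$.
\end{lemma}
\begin{proof}
Consider paths with a marked time $k$, and multiply the weight by $a$ for each of the first $k$ steps and by $b$ for each later step. Suppose that there are more than $m$ records after time $k$. Cut the path at the last record that is at most $k$ (at time 0 if there is none), and at the next $m+1$ records.

The first piece contributes $p_a$. The second piece is a ladder path, of length $d$ say, and any number $i\in\{0,\ldots,d-1\}$ of its steps may carry the factor $a$. It therefore contributes $\sum_d\sum_{i<d}a^ib^{d-i}f^{(d)}=b\nabla f$. The next $m$ pieces are ladder paths and contribute $f_b^m$. The last piece is arbitrary and contributes $1/(1-bs)$.
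\end{proof}

\subsection{Interpolation}\label{sec:interpolate}
For any small $\gamma\in\cA$, consider the equation
\begin{equation}\label{eq:g}
G=s-2\gamma+\frac{\gamma^2}{1-G}
\end{equation}
in a small unknown $G\in\cA$. The part of degree $j$ of $\gamma^2/(1-G)$ involves only the parts of $\gamma$ and $G$ of degree less than $j$. Hence, there is a unique solution $G=g(\gamma)$, and its coefficients are polynomials in those of $\gamma$. Define
\[z(\gamma)=\frac1{1-g(\gamma)},\qquad f(\gamma)=\gamma z(\gamma),\qquad p(\gamma)=\frac1{1-f(\gamma)},\qquad q(\gamma)=z(\gamma)p(\gamma),\]
and define $T(\gamma)$ from these by~\eqref{eq:T}.

Subtracting both sides of~\eqref{eq:g} from 1 and dividing by $1-G$ shows that it is equivalent to
\begin{equation}\label{eq:quadratic}
(1-s)z(\gamma)=(1-f(\gamma))^2.
\end{equation}
It follows that $q(\gamma)=(1-f(\gamma))/(1-s)$, so~\eqref{eq:T2} holds for every $\gamma$. Moreover, by Lemma~\ref{lemma:WH}, taking $\gamma=c$ gives back $g,z,f,p,q,T$, and taking $\gamma=c^*$ gives their starred versions.

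For $2\leq d\leq n$ and $0\leq\lambda\leq1$, let
\[\gamma_{d,\lambda}=c^{(1)}+\cdots+c^{(d-1)}+\lambda c^{(d)}.\]
These segments join $\gamma_{2,0}=c^*$ to $\gamma_{n,1}=c$.
\begin{lemma}\label{lemma:positive}
If $\gamma=\gamma_{d,\lambda}$, then $g(\gamma)\geq0$. Consequently, $z(\gamma)\geq1$ and $f(\gamma)\geq\hat s/2$.
\end{lemma}
\begin{proof}
We compare~\eqref{eq:g} for $\gamma$ and for $c$, degree by degree. For $j<d$, we have $g(\gamma)^{(j)}=g^{(j)}\geq0$. In degree $d$, we have $g(\gamma)^{(d)}=g^{(d)}+2(1-\lambda)c^{(d)}\geq0$. For $j>d$, the term $s-2\gamma$ has no part of degree $j$. Thus, $g(\gamma)^{(j)}$ is the part of degree $j$ of $\gamma^2/(1-g(\gamma))$, which is non-negative by induction on $j$.
\end{proof}

\subsection{Monotonicity}\label{sec:monotone}
The next lemma is the key step. Only $T\geq T^*$ is needed for Theorem~\ref{thm:records}. The explicit lower bound will be used for the equality cases in Corollary~\ref{cor:arcsine}.
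\begin{lemma}\label{lemma:monotone}
We have
\[T-T^*\geq\frac b{(1-a^2\hat s^2/4)(1-b^2\hat s^2/4)}\sum_{d=2}^nc^{(d)}\left(\frac{a^d-b^d}{a-b}+\frac{\hat s}2\cdot ab\,\frac{a^{d-1}-b^{d-1}}{a-b}\right)\geq0.\]
\end{lemma}
\begin{proof}
Fix $d$, and write $\gamma=\gamma_{d,\lambda}$ and $h=c^{(d)}$. Within this proof, $z,f,p,q,T$ are evaluated at $\gamma$, and a dot denotes the derivative in $\lambda$, so that $\dot\gamma=h$.

By~\eqref{eq:quadratic}, we have $(1-s)f=\gamma(1-f)^2$. Differentiating gives
\[\big(1-s+2\gamma(1-f)\big)\dot f=h(1-f)^2.\]
After multiplication by $z$, the bracket becomes $(1-f)^2+2f(1-f)=(1-f)(1+f)$. Therefore,
\[\dot f=(1-f)e,\quad\text{ where }\quad e=\frac{hz}{1+f}.\]
Hence, $\dot p=pe$ and $\dot q=-qe$. As $a-b$ is not a zero divisor, \eqref{eq:T2} yields $\dot T=b\,p_aq_b\nabla e$. Using $f=\gamma z$, we compute
\[e_a-e_b=\frac{h_az_a(1+\gamma_bz_b)-h_bz_b(1+\gamma_az_a)}{(1+f_a)(1+f_b)}=\frac{(hz)_a-(hz)_b+z_az_b(h_a\gamma_b-h_b\gamma_a)}{(1+f_a)(1+f_b)}.\]
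Since $p_aq_b=z_b/((1-f_a)(1-f_b))$, we arrive at
\begin{equation}\label{eq:derivative}
\dot T=\frac{b\,z_b}{(1-f_a^2)(1-f_b^2)}\left(\nabla(hz)+z_az_b\,\frac{h_a\gamma_b-h_b\gamma_a}{a-b}\right).
\end{equation}
Now $h$ is homogeneous of degree $d$, and $\gamma$ has no part of higher degree. Thus,
\[\frac{h_a\gamma_b-h_b\gamma_a}{a-b}=h\sum_{j=1}^{d-1}c^{(j)}(ab)^j\,\frac{a^{d-j}-b^{d-j}}{a-b}\geq h\cdot\frac{\hat s}2\cdot ab\,\frac{a^{d-1}-b^{d-1}}{a-b}.\]
By Lemma~\ref{lemma:positive}, every factor in~\eqref{eq:derivative} is non-negative, and we may bound $z$ below by 1 and $f$ below by $\hat s/2$. This shows that $\dot T$ is at least the $d$-th term of the claimed lower bound. Integrating over $\lambda\in[0,1]$ and summing over $d$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:records}]
Suppose that $F,F'\in\cA$ satisfy $F\geq0$ and $(F-F')/(1-s)\geq0$. Then Lemma~\ref{lemma:monotone} and~\eqref{eq:T} give
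\begin{equation}\label{eq:transfer}
TF_b-T^*F'_b=(T-T^*)F_b+b\,p_a^*\nabla f^*\cdot\left(\frac{F-F'}{1-s}\right)_b\geq0.
\end{equation}
Setting $a=0$ and $b=1$ in $T\geq T^*$ shows that $(f-f^*)/(1-s)\geq0$. Consequently,
\[\frac{f^m-(f^*)^m}{1-s}=\frac{f-f^*}{1-s}\sum_{j=0}^{m-1}f^j(f^*)^{m-1-j}\geq0.\]
So~\eqref{eq:transfer} applies with $F=f^m$ and $F'=(f^*)^m$, and Lemma~\ref{lemma:window} gives $\Pb(R_{k,n}>m)\geq\Pb(R_{k,n}^*>m)$. The inequality for $N_n$ follows from the case $m=0$, by applying Lemma~\ref{lemma:equivalence} to both walks.
\end{proof}

\section{Proof of Theorem~\ref{thm:barrier}}\label{sec:barrier}
Throughout this section, $x_i^*=\mathbbm{1}(x_i\geq1)$, and again $\hat s=\sum_{i:x_i^*=1}t_i$. We use the following notation.
\begin{itemize}
    \item $V(y)$ is the weight of the paths with $S_0,\ldots,S_\ell\leq y$. In particular, $V(y)=0$ for $y<0$.
    \item $\Phi(y)=\int_y^{y+1}V(v)\,dv$ and $\Psi(y)=\int_y^{y+1}V^*(v)\,dv$.
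    \item For $u\in\R$, let $\bar u=\min\{|u|,1\}$.
\end{itemize}
The coefficients of $t_1\cdots t_n$ in $\Phi(y)$ and $\Psi(y)$ are $n!\,\Pb(M_n\leq y+\xi)$ and $n!\,\Pb(M_n^*\leq y+\xi)$, so our goal is to show that $\Phi\leq\Psi$.

A path either is non-positive or begins with a ladder path. Hence, $V(y)=q\mathbbm{1}(y\geq0)+\sum_uH(u)V(y-u)$, and integrating gives
\begin{equation}\label{eq:renewal}
\Phi(y)=q\,\iota(y)+\sum_uH(u)\Phi(y-u),\quad\text{ where }\quad\iota(y)=\min\{\max\{y+1,0\},1\}.
\end{equation}
We will show that $\Psi$ is a supersolution of~\eqref{eq:renewal}. The difficulty is that a ladder path can end arbitrarily close to 0, even if every step has size at least 1. To deal with this, we truncate the ladder heights at 1 in the Wiener--Hopf identity. Truncation brings any two heights closer together, and the concavity of $\Psi$ turns this into an inequality in the direction that we need.

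\begin{lemma}\label{lemma:Psi}
The function $\Psi$ vanishes on $(-\infty,-1]$ and equals $(y+1)q^*$ for $y\in[-1,0]$. Each of its coefficients is non-decreasing on $\R$ and concave on $[-1,\infty)$. Furthermore, for every $y\geq0$,
\begin{equation}\label{eq:firststep}
\Psi(y)=1+(s-\hat s)\Psi(y)+\frac{\hat s}2\big(\Psi(y+1)+\Psi(y-1)\big).
\end{equation}
\end{lemma}
\begin{proof}
Every starred ladder path ends at height 1, so the starred paths with maximum $j\geq0$ have weight $q^*(f^*)^j$. Thus, $\Psi$ is continuous, vanishes on $(-\infty,-1]$, and is linear on $[j-1,j]$ with slope $q^*(f^*)^j\geq0$. By Lemma~\ref{lemma:WH}, consecutive slopes differ by
\[q^*(f^*)^j-q^*(f^*)^{j+1}=z^*(f^*)^j\geq0,\]
which gives concavity. Splitting off the first step of a path shows that~\eqref{eq:firststep} holds for all $y\geq0$ with $V^*$ in place of $\Psi$, and integrating gives~\eqref{eq:firststep}.
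\end{proof}

\begin{lemma}\label{lemma:super}
For every $y\geq0$, we have $K(y):=\Psi(y)-\sum_uH(u)\Psi(y-\bar u)\geq q$.
\end{lemma}
\begin{proof}
Fix $y\geq0$, and apply Lemma~\ref{lemma:WH}(c) to
\[\chi(u)=\frac{\Psi(y+\bar u)+\Psi(y-\bar u)}2.\]
Since $\Psi$ is concave on $[y-1,y+1]$, the function $\chi$ is non-increasing in $|u|$.

We first bound the left side of the identity. We have $\chi(x_i)=\chi(1)$ if $x_i\geq1$, and $\chi(x_i)\leq\chi(0)$ otherwise. So, by~\eqref{eq:firststep},
\[z\Big(\chi(0)-\sum_it_i\chi(x_i)\Big)\geq z\big(\chi(0)-(s-\hat s)\chi(0)-\hat s\chi(1)\big)=z.\]
For the right side, note that $|\bar u-\bar v|\leq\min\{|u-v|,1\}$ for all $u,v>0$. Hence,
\[\chi(u-v)\leq\chi(\bar u-\bar v)=\frac{\Psi(y+\bar u-\bar v)+\Psi(y+\bar v-\bar u)}2.\]
By the symmetry between $u$ and $v$, the right side is therefore at most
\[\Psi(y)-\sum_uH(u)\big(\Psi(y+\bar u)+\Psi(y-\bar u)\big)+\sum_{u,v}H(u)H(v)\Psi(y+\bar u-\bar v)=K(y)-\sum_uH(u)K(y+\bar u).\]
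We have shown that $K(y)\geq z+\sum_uH(u)K(y+\bar u)$ for all $y\geq0$. Substitute this inequality into itself repeatedly. Since any product of $n+1$ values of $H$ vanishes, we obtain
\[K(y)\geq z(1+f+\cdots+f^n)=zp=q.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
We claim that for every $y\in\R$,
\begin{equation}\label{eq:supersolution}
\Psi(y)-\sum_uH(u)\Psi(y-u)\geq q\,\iota(y).
\end{equation}
For $y\leq-1$, both sides vanish. For $y\geq0$, the claim follows from Lemma~\ref{lemma:super}, as $\Psi(y-u)\leq\Psi(y-\bar u)$ for $u>0$. Finally, let $y=\theta-1$ with $0<\theta<1$. By Lemma~\ref{lemma:Psi}, we have $\Psi(y)=\theta\Psi(0)$, and for every $u>0$,
\[\Psi(y-u)=\max\{\theta-u,0\}\,q^*\leq\theta(1-\bar u)q^*=\theta\Psi(-\bar u).\]
So the left side of~\eqref{eq:supersolution} is at least $\theta K(0)\geq\theta q$, which proves the claim.

By~\eqref{eq:renewal} and~\eqref{eq:supersolution}, the difference $D=\Psi-\Phi$ satisfies $D(y)\geq\sum_uH(u)D(y-u)$ for all $y\in\R$. Applying this $n+1$ times gives $D\geq0$, which is the first assertion. For an integer $m\geq0$, it follows that
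\begin{equation}\label{eq:V}
V(m)\leq\Phi(m)\leq\Psi(m)=V^*(m).
\end{equation}
Thus, $\Pb(M_n\leq m)\leq\Pb(M_n^*\leq m)$, and negating the steps gives the second assertion.
\end{proof}

\section{Proof of Corollaries}\label{sec:cor}
\begin{proof}[Proof of Corollary~\ref{cor:arcsine}]
We may assume that the sizes $x_1,\ldots,x_n>0$ are fixed, since an averaged inequality is an equality exactly when it is one for almost every choice of the sizes. The paths of length $n$ that first reach their maximum at time $j$ have weight $p^{(j)}q^{(n-j)}$. Recall that the coefficient of $t_1\cdots t_n$ in $s^n$ is $n!$.

If the sizes are sum-distinct, then $z=1$, so $p=q=(1-s)^{-1/2}$. By Lemma~\ref{lemma:equivalence}, the lower bound is then an equality. In general, perturb the sizes to sum-distinct ones, by so little that every positive partial sum stays positive. This cannot decrease $N_n$, so the lower bound follows.

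For the simple random walk, the ballot theorem shows that $j$ steps stay non-positive with probability $2^{-j}\binom j{\floor{j/2}}$. They end with a record with probability $2^{-j}\binom{j-1}{\floor{(j-1)/2}}$, as is seen by reversing them and removing the first step. By Lemma~\ref{lemma:equivalence}, the claimed upper bound is $\Pb(N_n^*\leq k)$, so it follows from Theorem~\ref{thm:records}. It is clearly attained in case~(i), and it is attained in case~(ii) by~\cite[Lemma 2.1]{IY}.

Conversely, suppose that the upper bound is attained and the sizes are not all equal. Put $j=n-1-k$. By Lemmas~\ref{lemma:equivalence} and~\ref{lemma:window}, the coefficient of $a^kb^{j+1}t_1\cdots t_n$ in $T-T^*$ is zero. We apply Lemma~\ref{lemma:monotone}, in which now $\hat s=s$. If $c^{(d)}\neq0$, then $c^{(d)}s^{n-d}$ has a positive coefficient of $t_1\cdots t_n$. Hence, for every $d\geq2$ with $c^{(d)}\neq0$, neither of the polynomials
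\[\frac{a^d-b^d}{a-b}\quad\text{ and }\quad ab\,\frac{a^{d-1}-b^{d-1}}{a-b}\]
contains a monomial $a^{k'}b^{j'}$ with both $k-k'$ and $j-j'$ even and non-negative.

Two sizes $y_1<y_2$ give a path with steps $-y_1,y_2$, so $c^{(2)}\neq0$. The monomials $a$, $b$, and $ab$ then show that $k$ and $j$ are both even. Thus, $n\geq3$ is odd, and the monomials $a^2$ and $b^2$ force $c^{(3)}=0$. Take any three of the sizes $y_1\leq y_2\leq y_3$. Then $y_1=y_2$, as otherwise the steps $-y_2,y_1,y_3$ contribute to $c^{(3)}$. In the same way, the steps $-y_1,-y_2,y_3$ rule out $y_3>2y_1$, and the steps $-y_3,y_1,y_2$ rule out $y_1<y_3<2y_1$. So the sizes are $1,\ldots,1,2$, up to order and scaling.

Finally, if $k,j\geq2$, then $n\geq5$, and the steps $-1,-1,1,2$ show that $c^{(4)}\neq0$. The monomial $a^2b^2$ now gives a contradiction. Therefore, $k\in\{0,n-1\}$, and (ii) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LO}]
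Take the starred walk of Theorem~\ref{thm:barrier}. Given $L=\ell$, its non-zero steps form a simple random walk of length $\ell$. By the reflection principle, this walk has maximum at most $m$ with the same probability as it ends in $[-m-1,m]$, and that probability is $\beta_m(\ell)$. So Theorem~\ref{thm:barrier} gives the inequality, with equality when the two walks coincide.

It remains to show that $\Pb(y\leq M_n\leq y+m)\leq\Pb(M_n\leq m)$ for every $y$, as the two sides agree for $y=0$. This is clear for $y\leq0$, so let $y>0$. Let $F$ be the weight of the paths that reach $[y,\infty)$ for the first time at their last step. Cutting at this first passage, we see that the paths with maximum in $[y,y+m]$ have weight at most $FV(m)$. Cutting instead at the first time that the maximum is attained gives
\[\frac{1-F}{1-s}=q\sum_{v<y}U(v)\quad\text{ and }\quad V(m)=q\sum_{v\leq m}U(v),\]
where both sides of the first identity count the paths with maximum less than $y$. Since $(1-s)q^2=z$ by Lemma~\ref{lemma:WH}, we conclude that
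\[V(m)-FV(m)=z\Big(\sum_{v<y}U(v)\Big)\Big(\sum_{v\leq m}U(v)\Big)\geq0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:increments}]
Here the starred walks of Theorems~\ref{thm:records} and~\ref{thm:barrier} are both the simple random walk, and $M_n^*-M_k^*=R_{k,n}^*$. For $k=0$, the stronger bound is given by Theorem~\ref{thm:barrier}. If $m=0$ or the steps are integers, then $R_{k,n}>m$ implies $M_n-M_k>m$, so the stronger bound follows from Theorem~\ref{thm:records}.

In general, let $F$ be the weight of the paths that exceed $m$ for the first time at their last step. Then $F/(1-s)=1/(1-s)-V(m)$ and $F^*=(f^*)^{m+1}$. By~\eqref{eq:V}, we have $(F-F^*)/(1-s)\geq0$, so~\eqref{eq:transfer} gives
\[TF_b\geq T^*(f_b^*)^{m+1}.\]
As in the proof of Lemma~\ref{lemma:window}, the left side counts the marked paths that have a record after time $k$, and later rise more than $m$ above the height of the first such record. Those of length $n$ satisfy $M_n-M_k>m$. By Lemma~\ref{lemma:window}, comparing the coefficients of $a^kb^{n-k}t_1\cdots t_n$ gives $\Pb(M_n-M_k>m)\geq\Pb(R_{k,n}^*>m+1)$.
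\end{proof}

\end{document}
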